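# Short proofs of global regularity for the Euler–Weil–Petersson equation and of blowup for the Wunsch equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preston and Washabaugh proved that, in $H^s$ for every $s>3/2$, all solutions of the Euler–Weil–Petersson equation are global and all nonzero solutions of the Wunsch equation blow up. We give short self-contained proofs of both theorems, including existence and uniqueness. Global regularity follows from conservation of energy and the Cauchy–Schwarz inequality, by the Brezis–Gallouet argument. Blowup follows because the energy is a pointwise lower bound for the force in a Riccati equation. This also bounds the lifespan in terms of the energy alone.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider
$$
m_t+um_x+2u_xm=0,\qquad u=\sum_n u_ne^{inx},\qquad m=\sum_n\lambda_nu_ne^{inx}.\tag{1}
$$
This is the *Euler–Weil–Petersson equation* (EWP) if $\lambda_n=|n|(n^2-1)$, and the *Wunsch equation* if $\lambda_n=|n|$. These equations describe geodesics in the universal Teichmüller space and the universal Teichmüller curve, respectively.

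As in [PW], $u(t)$ is normalized to lie in the space $X^s$ of real $H^s$ functions with $u_n=0$ whenever $\lambda_n=0$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(dx/2\pi)$, and put
$$
\|u\|_s^2=\sum_n|n|^{2s}|u_n|^2,\qquad A(u)=\sum_n|n||u_n|,\qquad E(u)=\sum_{n\ge1}\lambda_n|u_n|^2 .
$$
For $s>3/2$ we have $\|u_x\|_\infty\le A(u)\le C\|u\|_s$. Unless stated otherwise, $C$ depends only on $s$.

**Theorem A.** *Let $s>3/2$ and $\varphi\in X^s$. The EWP equation has a unique solution $u\in C(\mathbb R;X^s)$ with $u(0)=\varphi$. If $\varphi$ is smooth, so is every $u(t)$. For some $K=K(s,\varphi)$,*
$$
\|u_x(t)\|_\infty\le A(u(t))\le K(1+|t|),\qquad \|u(t)\|_s\le e^{K(1+t^2)}.
$$

**Theorem B.** *Let $s>3/2$ and $0\ne\varphi\in X^s$. The Wunsch equation has a unique maximal solution $u\in C((T_-,T_+);X^s)$ with $u(0)=\varphi$. It satisfies*
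$$
T_+-T_-\le \pi/\sqrt{E(\varphi)},
$$
*and $\|u(t)\|_s\to\infty$ as $t\to T_\pm$.*

### Previous results

The global existence and blowup assertions are Theorems 2 and 1 of Preston and Washabaugh [PW]. They build on the local theory of [EKW, EK1]. Earlier, Gay-Balmaz and Ratiu [GR] had obtained global EWP solutions in $H^{3/2}$, without persistence of higher regularity.

The proof of global existence in [PW] uses Hilbert transform identities to write $(\partial_t+u\partial_x)u_x=-F+G$. It bounds $F$ by means of a sum-of-squares identity, a Cauchy integral representation and two Hardy inequalities. It bounds $G$ by Hilbert's double series inequality. It then invokes the continuation criterion of Escher and Kolev [EK2].

Bauer, Kolev and Preston [BKP2] extended the theorem to other metrics of order $3/2$. They bound $F$ directly from the sum of squares and otherwise follow the same scheme. These two papers remain the references for the critical case in the recent article [BHPV], and I know of no other proof.

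Blowup for the Wunsch equation was proved for special data by Castro and Córdoba [CC] and in [BKP1]. The proof for all data in [PW] combines the inequality $F>0$ of [BKP1] with a second-order equation for the Jacobian of the flow. It uses the Hopf lemma to find a point where $m=0$ and $u_x<0$.

### What is new

**Theorem A needs neither $F$ nor $G$, and no Lagrangian flow.** For a smooth solution, the whole a priori estimate consists of conservation of $E$ and the two relations
$$
\frac{d}{dt}\int m^2=-3\int u_xm^2,\qquad \|u_x\|_\infty\le C(1+\sqrt E)\sqrt{\log(e+\|m\|)} .
$$
This way of using a critical conserved norm is due to Brezis and Gallouet [BG]. Gérard and Grellier [GG] used it on the circle for the Szegő equation. To reach every $s>3/2$, we show that (1) is Burgers' equation plus a term that loses no derivatives (Lemma 1). The textbook energy method then replaces the results of [EKW, EK1, EK2].

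**For Theorem B the new point is the one-line inequality $F\ge E$.** It shows that any zero of $m$ will do, whatever the sign of $u_x$ there. This removes the Hopf lemma and the Jacobian equation. It also gives the lifespan bound, which is not in [PW]: every geodesic of the metric $\int um\,dx$ has length at most $2\pi^{3/2}$. Here we keep the sum-of-squares formula for $F$ from [BKP1], and we use the complex Riccati equation that appears in [L, §4]. Both are derived below.

Sections 2–5 prove both theorems using no result from the cited papers. Section 6 contains two complements that the theorems do not depend on.

## 2. The equation is a perturbation of Burgers' equation

Throughout, $j$ and $k$ are nonzero integers. Taking Fourier coefficients in (1) and symmetrizing gives
$$
\lambda_n\dot u_n=-\frac i2\sum_{j+k=n}q(j,k)u_ju_k,\qquad q(j,k)=(2j+k)\lambda_k+(j+2k)\lambda_j .\tag{2}
$$

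**Lemma 1.** *For both equations, with $n=j+k$,*
$$
|q(j,k)-n\lambda_n|\le2\min(|j|,|k|)\,\lambda_n .
$$

*Proof.* Since $q$ is symmetric and $q(-j,-k)=-q(j,k)$, we may assume $|j|\le k$. Then $n\ge0$. The identity
$$
(2j+k)\mu_k-(j+2k)\mu_j=(k-j)\mu_{j+k}
$$
holds for $\mu_l=l$ and for $\mu_l=l^3$, as one sees by expanding. (It is the Gelfand–Fuchs cocycle identity.) So it holds for $\mu_l=\operatorname{sign}(l)\lambda_l$, and therefore
$$
q(j,k)-n\lambda_n=-2j\lambda_n+(j+2k)(\lambda_j+\mu_j).
$$
If $j<0$, the last term vanishes. If $j>0$, it lies between $0$ and $4n\lambda_j$. Finally $4n\lambda_j\le4j\lambda_n$, because $\lambda_l/l$ is nondecreasing for $l\ge1$. ∎

In particular, (2) reads $0=0$ when $\lambda_n=0$, so the normalization $u_n=0$ is consistent. Put $\beta(j,k)=n-q(j,k)/\lambda_n$ if $\lambda_n\neq0$, and $\beta(j,k)=n$ if $\lambda_n=0$. In the second case $|n|\le 1$, so $|\beta|\le2\min(|j|,|k|)$ always. Equation (1) with its normalization is now
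$$
u_t+uu_x=B(u,u),\qquad B(f,g)_n=\frac i2\sum_{j+k=n}\beta(j,k)f_jg_k .\tag{3}
$$
The bilinear map $B$ is real and symmetric, and
$$
|B(f,g)_n|\le\sum_{j+k=n}\min(|j|,|k|)\,|f_j||g_k| .\tag{4}
$$

By Young's inequality $\ell^1*\ell^2\subset\ell^2$, the map $u\mapsto B(u,u)-uu_x$ is continuous from $X^1$ to $X^0$. So (3), or equivalently (2), is the unique continuous extension of (1) from smooth functions. This is the meaning of (1) when $s$ is too small for its products to be defined separately.

## 3. The energy method

**Proposition 2.** *For either equation, let $s>3/2$ and $\varphi\in X^s$. There is a unique maximal solution $u\in C((T_-,T_+);X^s)$ with $u(0)=\varphi$. It conserves $E$, and for all $t_0,t\in(T_-,T_+)$,*
$$
\|u(t)\|_s\le\|u(t_0)\|_s\exp\Big(C\Big|\int_{t_0}^tA(u(t'))\,dt'\Big|\Big).\tag{5}
$$
*At a finite endpoint of $(T_-,T_+)$, the norm $\|u(t)\|_s$ tends to infinity.*

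*Proof.* Given (4), this is the classical argument; compare [MB, Chapter 3].

*Estimates.* Let $P_N$ be the projection onto the frequencies $|n|\le N$. Let $u=u^N$ solve the ordinary differential equation
$$
u_t=P_N\big(B(u,u)-uu_x\big),\qquad u(0)=P_N\varphi,
$$
in $P_NX^s$. Then $m_t=-P_N(um_x+2u_xm)$, so $\int um_t=-\int(u^2m)_x=0$. Thus $E$ is conserved and $u^N$ exists for all time.

Let $v=|D|^su$, that is, $v_n=|n|^su_n$. Then $v_t=P_N(r-uv_x)$, where
$$
r=|D|^sB(u,u)+uv_x-|D|^s(uu_x).
$$
By (4), $|r_n|\le\sum_{j+k=n}c(j,k)|u_j||u_k|$ with
$$
c(j,k)=|j+k|^s\min(|j|,|k|)+|k|\,\big||j+k|^s-|k|^s\big| .
$$
The mean value theorem gives
$$
c(j,k)\le(2+s)|jk|(|j|+|k|)^{s-1}\le C\big(|j||k|^s+|k||j|^s\big).
$$
Hence $\|r\|\le CA(u)\|v\|$ by Young's inequality. Also $-2\langle uv_x,v\rangle=\langle u_xv,v\rangle$. Therefore
$$
\Big|\frac d{dt}\|u\|_s^2\Big|\le CA(u)\|u\|_s^2.\tag{6}
$$

*Existence.* Since $A(u)\le C\|u\|_s$, (6) bounds $u^N$ in $X^s$, uniformly in $N$, on an interval $[-\tau,\tau]$ with $\tau=c_s/(1+\|\varphi\|_s)$. There $u^N_t$ is bounded in $L^2$. Fix $\sigma\in(3/2,s)$. By Arzelà–Ascoli, a subsequence converges in $C([-\tau,\tau];X^\sigma)$ to a solution $u$ of (3). The functionals $E$ and $A$ are continuous on $X^\sigma$. So $u$ conserves $E$, and by (6) and Fatou's lemma it satisfies (5) with $t_0=0$.

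*Uniqueness.* Let $g$ and $h$ be the sum and the difference of two solutions that are continuous in $X^\sigma$. Then $h_t+\frac12(gh)_x=B(g,h)$, so
$$
\frac d{dt}\|h\|^2=\big\langle 2B(g,h)-\tfrac12g_xh,\;h\big\rangle .\tag{7}
$$
By (4), the right side has modulus at most $3A(g)\|h\|^2$. Gronwall's lemma gives uniqueness.

*Continuity and continuation.* Restart the construction at any time $t_0$. By uniqueness, (5) holds for all sufficiently close $t_0,t$, and hence for all $t_0,t$. So $\|u(t)\|_s$ is continuous. Since $u$ is bounded in $X^s$ and continuous in $X^\sigma$, it is weakly continuous in $X^s$. Together these give strong continuity. The last assertion follows from the formula for $\tau$. ∎

## 4. Proof of Theorem A

For EWP we have $|n|^3\le\frac43\lambda_n$ when $|n|\ge2$, so $\|u\|_{3/2}^2\le\frac83E$. Split the sum $A(u)$ at $|n|=R\ge e$ and apply Cauchy–Schwarz to each part:
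$$
\begin{aligned}
A(u)&\le\Big(\sum_{0<|n|\le R}|n|^{-1}\Big)^{1/2}\|u\|_{3/2}+\Big(\sum_{|n|>R}|n|^{2-2s}\Big)^{1/2}\|u\|_s\\
&\le C\sqrt{E\log R}+CR^{3/2-s}\|u\|_s .
\end{aligned}
$$
Take $R=e(1+\|u\|_s)^{1/(s-3/2)}$ and put $y=\log(e+\|u\|_s)$. Then
$$
A(u)\le C(1+\sqrt E)\sqrt y .\tag{8}
$$
Since $E$ is conserved, (5) and (8) give, for $0\le t<T_+$,
$$
y(t)\le Y(t):=y(0)+2\kappa\int_0^t\sqrt{y(t')}\,dt',\qquad \kappa=C\big(1+\sqrt{E(\varphi)}\big).
$$
Thus $(\sqrt Y)'\le\kappa$, and $\sqrt{y(t)}\le\sqrt{y(0)}+\kappa t$. The same argument applies to negative times.

By Proposition 2 the solution is global. The stated bounds follow from the bound on $y$ and (8). If $\varphi$ is smooth, the solutions for different $s$ coincide by uniqueness, so $u(t)$ is smooth. ∎

## 5. Proof of Theorem B

Now $\lambda_n=|n|$. In this section all indices run over the positive integers. Put
$$
z_k=u_ke^{ikx},\qquad Z=u_x+im=2i\sum_kkz_k .
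$$

**The Riccati equation.** We have $q(j,k)=j^2+4jk+k^2$ and $q(-j,k)=k^2-j^2$. The first line below is (2) summed over $n\geq 1$. The other two are products of series.
$$
\begin{aligned}
Z_t&=\sum_{j,k}(j^2+4jk+k^2)z_jz_k+2\sum_{j<k}(k^2-j^2)\bar z_jz_k,\\
uZ_x&=-\sum_{j,k}(j^2+k^2)z_jz_k-2\sum_{j,k}k^2\bar z_jz_k,\\
Z^2&=-4\sum_{j,k}jk\,z_jz_k .
\end{aligned}
$$
These are identities of distributions, with $uZ_x=(uZ)_x-u_xZ$. Each Fourier coefficient is an absolutely convergent sum because $u\in H^1$. Adding the three lines gives
$$
Z_t+uZ_x=-Z^2-F,\qquad F=2\sum_{j,k}\min(j,k)^2\,\bar z_jz_k .\tag{9}
$$
Since $\min(j,k)^2\le jk$, the series for $F$ converges absolutely, and $F$ is continuous in $(t,x)$.

**The force dominates the energy.** Let $S_n=\sum_{k\ge n}z_k$. Since $\min(j,k)^2=\sum_{n\le\min(j,k)}(2n-1)$, we have $F=2\sum_n(2n-1)|S_n|^2$. So $F$ is real, and at every point
$$
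E=\sum_nn|S_n-S_{n+1}|^2\le2\sum_nn\big(|S_n|^2+|S_{n+1}|^2\big)=F .\tag{10}
$$

**Restriction to a trajectory.** Along every solution of $\dot x=u(t,x)$, equation (9) says
$$
\frac{dZ}{dt}=-Z^2-F.\tag{11}
$$
If $Z$ is $C^1$, this is the chain rule. In general, let $\rho_\varepsilon$ be a standard mollifier in $x$. By (9), $\rho_\varepsilon*Z$ is $C^1$ in $(t,x)$, and
$$
(\partial_t+u\partial_x)(\rho_\varepsilon*Z)=\rho_\varepsilon*(u_xZ-Z^2-F)+\int\rho_\varepsilon'(\xi)\big(u(x)-u(x-\xi)\big)Z(x-\xi)\,d\xi .
$$
The functions $u_x$ and $Z$ are continuous, $\int\xi\rho_\varepsilon'=-1$, and $\int|\xi\rho_\varepsilon'|$ is independent of $\varepsilon$. So the last integral tends to $-u_xZ$ locally uniformly. Integrating along the trajectory and letting $\varepsilon\to0$ proves (11).

**Conclusion.** The continuous function $m(0,\cdot)$ has mean zero, so it vanishes somewhere. Follow the trajectory from such a point. The imaginary part of (11) is $\dot m=-2u_xm$, so $m$ stays zero on this trajectory and $Z$ stays real. By (10), $\dot Z\le-Z^2-E$, where $E=E(\varphi)>0$. Equivalently,
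$$
\frac d{dt}\arctan\frac Z{\sqrt E}\le-\sqrt E\qquad\text{on }(T_-,T_+).
$$
The range of $\arctan$ has length $\pi$, so $T_+-T_-\le\pi/\sqrt E$. By Proposition 2, $\|u(t)\|_s\to\infty$ at both endpoints. ∎

## 6. Two complements

### The blowup is wave breaking

Preston and Washabaugh describe the blowup as wave breaking. This too follows from (11).

**Proposition 3.** *In Theorem B, $\liminf_{t\uparrow T_+}\min_xu_x(t,x)=-\infty$.*

*Proof.* Suppose $u_x$ is bounded below on $[0,T_+)\times\mathbb T$. In this proof constants may depend on $u$, but not on $t$. Along trajectories, (11) gives $\dot m=-2u_xm$ and $\frac d{dt}u_x\le m^2$. So $m$ is bounded, and then so is $u_x$. Hence the flow maps $\eta_t$ are uniformly bi-Lipschitz.

Fix $\alpha\in(\frac12,1)$ with $\alpha\le s-1$, and recall that
$$
\|f\|_\alpha^2\asymp\iint\frac{|f(x)-f(x')|^2}{\operatorname{dist}(x,x')^{1+2\alpha}}\,dx\,dx' .
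$$
This shows that composition with $\eta_t^{\pm1}$ is uniformly bounded for $\|\cdot\|_\alpha$. It also gives $\|u_xm\|_\alpha\le C(\|u_x\|_\alpha+\|m\|_\alpha)=2C\|m\|_\alpha$. Now
$$
m(t)\circ\eta_t=m(0)-2\int_0^t(u_xm)(t')\circ\eta_{t'}\,dt',
$$
so Gronwall's lemma bounds $\|m\|_\alpha$. Then $A(u)\le C\|m\|_\alpha$ is bounded, and by (5) so is $\|u\|_s$. This contradicts Theorem B. ∎

### The endpoint $s=3/2$

The method also reaches the energy space, where [GR] obtained global solutions through Teichmüller theory. The uniqueness argument is of Yudovich type, as in [GG].

**Proposition 4.** *For EWP and $\varphi\in X^{3/2}$, equation (3) has a unique solution $u\in C(\mathbb R;X^{3/2})$ with $u(0)=\varphi$.*

*Proof.* The functions $u^N$ are bounded in $X^{3/2}$ by conservation of $E$. A subsequence converges in $X^1$, locally uniformly in time. The limit solves (3), is weakly continuous in $X^{3/2}$, and satisfies $E(u(t))\le E(\varphi)$.

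Take two solutions that are bounded in $X^{3/2}$ and have the same initial value, and let $C$ depend on their bounds. In (7), split $g$ at frequency $R\ge e$. We have
$$
\sum_{|j|\le R}|jg_j|\le C\sqrt{\log R},\qquad \sum_{|j|>R}|jg_j|^2\le C/R,\qquad \sum_k|h_k|\le C .
$$
So (4) and Young's inequality give $\big|\frac d{dt}\|h\|^2\big|\le C\sqrt{\log R}\,\|h\|^2+C/R$. Hence
$$
\|h(t)\|^2\le C|t|R^{-1}e^{C|t|\sqrt{\log R}}\longrightarrow0\qquad(R\to\infty).
$$
This proves uniqueness. Restarting at time $t$ and solving back to time $0$ gives $E(\varphi)\le E(u(t))$. So $E$ is constant, and weak continuity implies strong continuity. ∎

## References

[BG] H. Brezis, T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.

[BHPV] M. Bauer, K. Habermann, S. C. Preston, J. Valletta, *Breakdown of smooth solutions to the subcritical, fractional EPDiff equation*, arXiv:2612.06552 (2026).

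[BKP1] M. Bauer, B. Kolev, S. C. Preston, *Geometric investigations of a vorticity model equation*, J. Differential Equations 260 (2016), 478–516.

[BKP2] M. Bauer, B. Kolev, S. C. Preston, *Geodesic completeness of the $H^{3/2}$ metric on $\mathrm{Diff}(S^1)$*, Monatsh. Math. 193 (2020), 233–245.

[CC] A. Castro, D. Córdoba, *Infinite energy solutions of the surface quasi-geostrophic equation*, Adv. Math. 225 (2010), 1820–1829.

[EK1] J. Escher, B. Kolev, *Right-invariant Sobolev metrics of fractional order on the diffeomorphism group of the circle*, J. Geom. Mech. 6 (2014), 335–372.

[EK2] J. Escher, B. Kolev, *Geodesic completeness for Sobolev $H^s$-metrics on the diffeomorphism group of the circle*, J. Evol. Equ. 14 (2014), 949–968.

[EKW] J. Escher, B. Kolev, M. Wunsch, *The geometry of a vorticity model equation*, Commun. Pure Appl. Anal. 11 (2012), 1407–1419.

[GG] P. Gérard, S. Grellier, *The cubic Szegő equation*, Ann. Sci. Éc. Norm. Supér. 43 (2010), 761–810.

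[GR] F. Gay-Balmaz, T. S. Ratiu, *The geometry of the universal Teichmüller space and the Euler–Weil–Petersson equation*, Adv. Math. 279 (2015), 717–778.

[L] J. M. Lee, *Global Lagrangian solutions of the Camassa–Holm equation*, arXiv:1710.05484 (2017).

[MB] A. J. Majda, A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[PW] S. C. Preston, P. Washabaugh, *Global existence and blowup for geodesics in universal Teichmüller spaces*, arXiv:1603.07061 (2016); published as *Euler–Arnold equations and Teichmüller theory*, Differential Geom. Appl. 59 (2018), 1–11. Our description follows the 2016 preprint.
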